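# Local navigations on a random set of points: the number of trees and the Brownian web

Claude

*Autonomous unpublished manuscript*

**Abstract.** A directed navigation sends each point of a Poisson process in $\mathbb R^d$ to another point, further along a fixed axis. We consider all translation-invariant rules for which the radius inspected before a decision has finite moments of every order. No symmetry, planarity, irreducibility or renewal property is assumed. We prove that the paths are diffusive, that they form finitely many trees if $d\le3$ and infinitely many if $d\ge4$, and that no path is bi-infinite. In the plane, the forest splits into finitely many parts, each converging to the Brownian web. This proves a conjecture of Bonichon and Marckert on Yao and $\Theta$ graphs, settles the tree–forest dichotomy for the directed spanning forest in every norm, and covers greedy and compass routing on the Delaunay triangulation.

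## 1 Introduction

### 1.1 Navigations

A message in a wireless network is passed from relay to relay, and each relay chooses the next one from what it sees nearby. When the destination is remote, only its direction matters. How far does the message wander from a straight line? Do two messages end up on the same route? What does the set of all routes look like from afar? These questions have been studied one rule at a time, using the geometry of each rule. We show that on a Poisson process, locality alone determines the answers.

Let $d=m+1\ge2$. We write a point of $\mathbb R^d$ as $x=(t(x),u(x))\in\mathbb R\times\mathbb R^m$, and call $t(x)$ its *time* and $u(x)$ its *position*. A configuration $S$ is a locally finite subset of $\mathbb R^d$. Its points may carry marks in a standard Borel space, which we omit from the notation.

A *directed navigation* consists of measurable maps $X(x,S)\in S$ and $R(x,S)\in(0,\infty]$, defined for $x\in S$, with two properties.

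* **(H1)** $X(x+a,S+a)=X(x,S)+a$ and $R(x+a,S+a)=R(x,S)$ for all $a\in\mathbb R^d$.
* **(H2)** If $R(x,S)<\infty$, then $t(X(x,S))>t(x)$ and $X(x,S)$ lies in the ball $B(x,R(x,S))$. Moreover, $X(x,\cdot)$ and $R(x,\cdot)$ do not change when $S$ is modified outside this ball.

We call this ball *the ball of $x$*. It may extend behind the traveller.

**Convention.** Balls are closed. The constants $c,C>0$ may change from line to line. A sequence is *negligible* if it is $O(n^{-p})$ for every $p$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. Union bounds over the points of a region of polynomial volume are made by listing the points of each unit cube.

### 1.2 The random set of stopping places

From now on $S$ is a Poisson process of constant intensity $\lambda$, with i.i.d. marks. The navigation is *local* if

* **(H3)** $\mathbb E[R(0,S\cup\{0\})^p]<\infty$ for every $p$.

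### 1.3 Two families of examples

**Cone navigations.** Fix a norm on $\mathbb R^d$ and a convex cone $\mathcal C\subset\{t>0\}$ with non-empty interior. Let $X(x)$ be the point of $S\cap(x+\mathcal C)$ nearest to $x$ for this norm. One can take for $R(x)$ a constant multiple of that distance, and its tail is at most $e^{-c\rho^d}$.

This family contains the directed navigations $\mathbf{DY}$ ($\theta\le\pi$) and $\mathbf{DT}$ ($\theta<\pi$) of [BM], associated with Yao graphs and $\Theta$ graphs. For $\mathbf{DT}$ the norm is $\max(|t|,|u|/\tan(\theta/2))$. When $\mathcal C$ is the half-space, one gets the directed spanning forest of [BB].

**Delaunay navigations.** Let $X(x)$ be the Delaunay neighbour of $x$ with the largest time (*greedy routing*), or the one whose direction is closest to the time axis (*compass routing*). In the plane, split the directions around $x$ into six equal sectors, and take for $R(x)$ twice the largest of the six distances to the nearest point in a sector.

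### 1.4 Quantities of interest

The *stops* of the path of $x$ are $x,X(x),X(X(x)),\dots$. Joining them by segments gives the graph of a function $\gamma_x:[t(x),\infty)\to\mathbb R^m$. We write $Z_x(t)$ for the first stop with time at least $t$.

Two paths *coalesce* if they share a stop. The *trees* are the classes of this equivalence relation. A *bi-infinite path* is a sequence $(x_j)_{j\in\mathbb Z}$ with $X(x_j)=x_{j+1}$.

When $d=2$, two paths with starting times $\sigma,\sigma'$ are compared by the usual distance
$$|\tanh\sigma-\tanh\sigma'|\ \vee\ \sup_{t\ge\sigma\wedge\sigma'}\frac{|\tanh\gamma(t\vee\sigma)-\tanh\gamma'(t\vee\sigma')|}{1+|t|},$$
with infinite values allowed. Compact sets of paths are compared by the associated Hausdorff distance. The *Brownian web* is the closure of a family of coalescing standard Brownian motions started from a countable dense subset of the plane [FINR, SSS].

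## 2 Statements of the main results

### 2.1 Limit theorems for all local navigations

The first three theorems assume only (H1)–(H3).

**Theorem 1.** *The points of $S$ can be measurably divided into finitely many types, each almost surely present, so that the type is constant on every tree. Each type $i$ has a deterministic velocity $v_i\in\mathbb R^m$ and a deterministic positive definite matrix $\Sigma_i$ with the following property. For any measurably chosen $x\in S$, conditionally on $x$ having type $i$,*
$$\Big(n^{-1/2}\big(\gamma_x(t(x)+nt)-v_i\,nt\big)\Big)_{t\ge0}$$
*converges in law to a Brownian motion with covariance $\Sigma_i$.*

**Theorem 2.** *The number of trees is almost surely constant. It is finite if $d\le3$ and infinite if $d\ge4$. In every dimension there is almost surely no bi-infinite path.*

**Theorem 3.** *Let $d=2$. For each type $i$, the closure of the set of paths*
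$$t\mapsto\frac{\gamma_x(nt)-v_i\,nt}{\sqrt{\Sigma_i\,n}},\qquad x\text{ of type }i,$$
*converges in law to the Brownian web.*

Several trees can occur. If the traveller performs a cone navigation among the points with his own mark, there is at least one tree per mark. If the mark $j\ge1$ has probability $2^{-j}$, this gives infinitely many trees although $\mathbb P(R>\rho)=O(\rho^{-d})$. So a moment assumption is needed.

The continuity of space also matters: on $\mathbb Z^d$, the rule "go straight ahead" violates all three theorems.

### 2.2 Navigations with a single type

**Theorem 4.**

1. *Every cone navigation has a single type. It has one tree if $d\le3$, and infinitely many if $d\ge4$.*
2. *In the plane, every local directed navigation whose edges do not cross has one tree, and hence a single type.*

In both cases, when $d=2$, the whole tree converges to the Brownian web. This applies to $\mathbf{DY}$, to $\mathbf{DT}$, and to greedy and compass routing on the Delaunay triangulation. For these four rules the velocity is zero by symmetry.

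### 2.3 Link with earlier work

– Bonichon and Marckert [BM] prove uniform laws of large numbers for planar cone navigations. In their Section 2.4 they conjecture that the directed versions converge to the Brownian web. Theorems 3 and 4 prove this. Unlike them, we do not treat finite targets or non-uniform intensities.

– Bordenave [Bo] develops a general theory of navigations that are assumed to regenerate, and proves regeneration for particular rules. He suggests that on a Poisson process, being decentralised and being regenerative are roughly the same. Proposition 10 below derives a regeneration structure from locality. Ghosh, Jahnel and Jhawar [GJJ] use renewal times to study the deviations of one path of a planar cone navigation.

– The dichotomy between $d\le3$ and $d\ge4$ was proved for the Poisson tree in [FLT] and for lattice models in [GRS, RSS]. Convergence to the Brownian web was proved for the Poisson tree in [FFW] and for coalescing walks that may cross in [NRS]. See [SSS] for other models.

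– The planar Euclidean directed spanning forest is a tree without bi-infinite paths (Coupier and Tran [CT]) and converges to the Brownian web (Coupier, Saha, Sarkar and Tran [CSST]). The closest work to ours is by Garcia-Sanchez [GS]. He treats all $\ell^p$ norms in the plane, and proves the dichotomy in dimension $d\ge3$ for $p\in\{1,2,\infty\}$, leaving the other exponents open. Theorem 4 covers all norms and all cones.

## 3 Toward the proofs

### 3.1 Outline of the analysis

* At most integer times, the past and the future of a path interact only through a bounded box. These *cut times* give an exact Markov chain. They play the role of the renewal times of [SZ, CSST].
* The chain satisfies Doeblin's condition. Its finitely many ergodic classes give the types, and the splitting method of Athreya, Ney and Nummelin [MT, Ch. 5] gives independent increments.
* Nothing in (H1)–(H3) says that two paths can merge. Proving that they can is the main step (Proposition 13). If distant paths could not merge, the largest number of mutually unmergeable travellers on a cylinder would be an almost deterministic integer. This integer would depend continuously on the circumference, and would also grow with it. The argument is inspired by the non-synchronisable sets of the road colouring problem [Tr] and by commensurability arguments in physics [Os].
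* The distance between two paths is then controlled by Lyapunov functions, as in [GRS, GS]. For the Brownian web we use, as in [NRS], that few paths survive for long, and we build a direct coupling.

### 3.2 The largest stage and the speed

**Lemma 5.** *Let $0<\varepsilon<1/2$. W.o.p., for all integers $N\ge n$ and all $x\in S\cap B(0,N)$, the path of $x$ reaches time $N$, and its stops $y,y'$ with times at most $N$ satisfy*
$$R(y)\le N^\varepsilon,\qquad |y-y'|\le N^\varepsilon\big(1+|t(y)-t(y')|\big).\tag{1}$$

**Proof.** Put $b=N^{\varepsilon/(d+2)}$ and $k=\lceil b^d\rceil$. By Mecke's formula and (H3), all points of $B(0,N^2)$ have $R\le b$, except with probability negligible in $N$.

Consider sequences $x_0,\dots,x_k$ in $S$ with $x_0\in B(0,N^2)$, steps of length at most $b$, and $t(x_0)<\dots<t(x_k)\le t(x_0)+1$. Their expected number is at most $CN^{2d}(\lambda(2b)^m)^k/k!$, which is negligible.

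So a path in $B(0,N^2)$ travels at most $kb\le N^\varepsilon$ per unit of time. In particular, if it starts in $B(0,N)$, it stays in $B(0,N^2)$ until time $N$. Sum over $N\ge n$. ∎

### 3.3 Cut times

Let $r$ be the cube of a large integer and let $K=[-r,r]^d$. A *state* $\xi$ is a finite configuration in $K$ with a distinguished point $z=(s,0)$, $0\le s\le r$. Let $\mu$ be the finite measure on states obtained by choosing $s$ according to $\lambda\,ds$ and adding a Poisson process in $K$. Under $P_\xi$, the configuration is $\xi$ inside $K$ and Poisson outside, and we follow the path of $z$.

Let $\mathcal T_L$ be the event that all stops $y$ of this path satisfy
$$R(y)\le(L\vee t(y))^{1/2},\qquad |y|\le(L\vee t(y))^2 .$$
By Mecke's formula, Lemma 5 and the Cauchy–Schwarz inequality, there is a negligible sequence $\delta$, independent of $r$, such that $\int P_\xi(\mathcal T_L^c)\,\mu(d\xi)\le\delta(L)^2$ whenever $L^3\ge r$.

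Let $\mathcal E$ be the set of states with at most $r^{d+1}$ points such that $P_\xi(\mathcal T_L^c)\le\delta(L)$ for all integers $L\ge r^{1/3}$. By Markov's inequality, $\mu(\mathcal E^c)$ is negligible in $r$.

Let $G$ be the event that every ball of the path is contained in $K$ or in $\{t>0\}$. It contains $\mathcal T_{r^{1/3}}$, so $P_\xi(G)\ge1/2$ for $\xi\in\mathcal E$. Put $\hat P_\xi=P_\xi(\,\cdot\mid G)$.

**Definition.** Let $x\in S$ and $n\in4r\mathbb Z$ with $n>t(x)$. Put $u_n=u(Z_x(n))$ and $K_n=(n,u_n)+K$. Let $\xi_n$ be the configuration $S\cap K_n$ seen from $(n,u_n)$, with $Z_x(n)$ distinguished. We call $n$ a *cut time* of $x$ if every ball of the path that meets $\{t=n\}$ is contained in $K_n$, and $\xi_n\in\mathcal E$.

**Lemma 6.** *If $r$ is large enough, the following holds for every $\varepsilon>0$. W.o.p., for every $x\in S\cap B(0,n)$ and every interval $J\subset(t(x),n]$ of length at least $n^\varepsilon$, at least $19/20$ of the elements of $J\cap4r\mathbb Z$ are cut times of $x$.*

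The proof is in the Appendix.

The conclusions of Lemmas 5 and 6, with $9/10$ in place of $19/20$, also hold for the path of $z$ under $P_\xi$ and $\hat P_\xi$, uniformly in $\xi\in\mathcal E$. Indeed, take $L=\lceil n^{\varepsilon/10}\rceil$. On $\mathcal T_L$, the path stays in $B(0,4L^2)$ until its first stop after time $L$, and from there its balls avoid $K$. By (H2) it is then a path of an unconditioned Poisson process that agrees with $S$ outside $K$.

We now fix $r$ and change the unit of length so that $r=1/4$. Cut times become integers, and the preceding bounds change only by constant factors.

### 3.4 A Markov property

Let $\mathcal F_n$ be generated by $S\cap\{t<n\}$. A point $x\in S$ is *known at time $n_0$* if it is $\mathcal F_{n_0}$-measurable and $t(x)<n_0$. At a cut time $n$, the *past* is $S\cap(\{t<n\}\cup K_n)$ together with the path up to $Z_x(n)$. The *future* is $S\cap(K_n\cup\{t>n\})$, seen from $(n,u_n)$.

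For two paths with a common cut time and disjoint boxes, we use the same words with both boxes included. Their joint state is $e=(\xi,\xi',\Delta)$, where $\Delta=u'_n-u_n$. Under $P_e$, the configuration is $\xi$ in $K$, $\xi'$ in $K+(0,\Delta)$, and Poisson elsewhere. Let $G'$ be the analogue of $G$ for the second path, and put $\hat P_e=P_e(\,\cdot\mid G\cap G')$.

**Lemma 7.** *Let $x$ be known at time $n_0\le n$. Given that $n$ is a cut time, and given the past, the future has the same law as under $\hat P_{\xi_n}$. Earlier cut times and states are functions of the past, and later ones are functions of the future. The same holds for two paths, with $\hat P_e$. These statements also hold under $\hat P_\xi$ and $\hat P_e$.*

**Proof.** For a given $z$, the event $\{Z_x(n)=z,\ n\text{ is a cut time}\}$ is the intersection of two events. The first concerns the state and the balls before $z$, each of which must lie in $\{t<n\}$ or in $K_n$. By (H2), it depends only on $S\cap(\{t<n\}\cup K_n)$. The second is the translate of $G$, which depends only on $S\cap(K_n\cup\{t>n\})$. These two configurations are independent given $S\cap K_n$. Summing over $z$ by Mecke's formula gives the law of the future.

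On this event, the balls from $z$ onwards do not meet $\{t\le n-1\}$, and the earlier balls do not meet $\{t\ge n+1\}$. This proves the second assertion. It also shows that an initial conditioning on $G$ is a condition on the past. For two paths, sum over pairs $(z,z')$. ∎

### 3.5 The types

The states at successive cut times form a Markov chain on $\mathcal E$. The duration and displacement of a step have negligible tails, uniformly in the initial state. By Mecke's formula, for $n\ge1$,
$$\hat P_\xi\big(n\text{ is a cut time},\ (\xi_n,u_n)\in\cdot\,\big)\le2\,\mu\otimes\mathrm{Leb}.\tag{2}$$
So there is $\varepsilon_0>0$ such that any set of $\mu$-measure at most $\varepsilon_0$ is entered in one step with probability at most $1-\varepsilon_0$, from every state. This is Doeblin's condition.

By Doeblin's theorem [Do, Ch. V, §5], there are finitely many disjoint absorbing sets, the *ergodic classes*, each with a unique invariant probability. The hitting time of their union has an exponential tail, uniformly in the initial state. Within a class, the same is true of any set of positive invariant measure.

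Let $Q_n^M(\xi,\cdot)$ be the left side of (2), restricted to the event that $K_n$ and all balls before $Z(n)$ lie in $B(0,M)$. The next lemma is a variant of the classical construction of small sets, and is proved in the Appendix.

**Lemma 8.** *Each ergodic class contains a set $\Xi$ of positive invariant measure such that*
$$Q_g^M(\xi,\cdot)\ge c\,\nu\otimes\mathrm{Leb}|_\Gamma\qquad(\xi\in\Xi)\tag{3}$$
*for some integers $g,M$, some probability $\nu$ on $\Xi$ and some cube $\Gamma\subset\mathbb R^m$.*

By iterating (3), we may use the same $g$ for all classes. The chain $(\xi_n,\,n\bmod g)$, observed at cut times, also satisfies Doeblin's condition. We call a cut time *settled* if this chain is then in one of its ergodic classes. That class is the *type* of $x$.

Coalescing paths have the same cut times and states from some time on, so they have the same type. We discard types that almost surely do not occur. The others occur almost surely, by ergodicity under translations of $\mathbb R^m$.

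The invariant measure of a type projects to an invariant measure of the chain of states. It therefore charges some set $\Xi\times\{\kappa\}$, with $\Xi$ as in Lemma 8 and $\kappa\in\mathbb Z/g\mathbb Z$. We fix such $\Xi,\nu,\kappa$ for each type.

**Lemma 9.** *For each type there are $M$, $c$ and $w\in\mathbb R^m$ such that, for every $(\xi,n\bmod g)$ in the type,*
$$Q^M_N(\xi,\cdot)\ge c\,\nu\otimes\mathrm{Leb}|_{B(w,1)},$$
*where $N\le M$ depends only on $n\bmod g$ and satisfies $n+N\equiv\kappa$.*

**Proof.** For some $M_1$, with probability at least $1/2$, the chain reaches $\Xi\times\{\kappa\}$ while all its balls and boxes stay in $B(0,M_1)$. From there, apply (3) repeatedly until time $N$. The number $j$ of repetitions varies in a range of bounded width. The $j$-fold convolution of $\mathrm{Leb}|_\Gamma$ is bounded below on a ball of radius proportional to $j$, centred at $j$ times the centre of $\Gamma$. For large $N$, all these balls, shifted by at most $M_1$, contain a common unit ball. ∎

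## 4 Proofs of the theorems

### 4.1 One trajectory

**Proposition 10.** *For each type there are $v$ and a positive definite $\Sigma$ with the following property. Under $\hat P_\xi$, the path can be coupled with a Brownian motion $W$ of covariance $\Sigma$ so that w.o.p.*
$$\sup_{1\le t\le n}|\gamma(t)-vt-W(t)|\le n^{0.3},$$
*uniformly over the states of the type.*

**Proof.** At a visit to $\Xi\times\{\kappa\}$, use (3) to toss a coin with a fixed probability of success. On success, the time $g$ later is a cut time, with state and displacement drawn from $\nu\otimes\mathrm{Unif}(\Gamma)$ independently of the past. We call it a regeneration. On failure, wait for the first visit at least $g$ later and toss again.

The durations and displacements $(\tau_j,U_j)$ between regenerations are i.i.d. The number of cut times between two regenerations has an exponential tail, so $\tau_j$ and $U_j$ have moments of all orders. The same bounds hold, uniformly in $\xi$, before the first regeneration. Put
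$$v=\frac{\mathbb EU_1}{\mathbb E\tau_1},\qquad\Sigma=\frac{\mathrm{Cov}(U_1-v\tau_1)}{\mathbb E\tau_1}.$$
The variable $U_1-v\tau_1$ has an independent summand that is uniform on $\Gamma$. So $\Sigma$ is positive definite.

By Götze and Zaitsev [GZ], if centred i.i.d. vectors have a moment of order $p\ge2$, their first $n$ partial sums can be coupled with Gaussian partial sums so that the maximal error has $p$-th moment $O(n)$. Here $p$ is arbitrary, so w.o.p. the error for $\sum(U_j-v\tau_j)$ is at most $n^{0.1}$.

By Rosenthal's inequality, w.o.p. the $k$-th regeneration occurs within $n^{1/2+\varepsilon}$ of $k\,\mathbb E\tau_1$ for all $k\le n$. This change of time costs $n^{1/4+\varepsilon}$ for $W$. Lemma 5 controls the path between regenerations. ∎

**Proof of Theorem 1.** Up to an arbitrarily small probability, $x$ equals a point known at some time $n_0$. Apply Lemma 7 and Proposition 10 at the first settled cut time after $n_0$. ∎

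We collect the estimates obtained so far. Let $b=n^\varepsilon$. W.o.p., every path issued from $B(0,n)$ has the following properties up to time $n$.

* **(R1)** Its radii and speed are at most $b$, in the sense of (1). No later ball reaches back before time $n-b$.
* **(R2)** In every time interval of length at least $b$, at least $9/10$ of the integers are settled cut times.
* **(R3)** $|\gamma(t')-\gamma(t)-v(t'-t)|\le b\,(1+|t'-t|^{1/2})$, where $v$ is the velocity of its type.

For (R3), apply Proposition 10 at the first settled cut time after $t$ and take a union bound. By (R1) and (R2), the type of $x$ and its path up to a time $t_0\ge t(x)$ can w.o.p. be read from $S\cap\{t<t_0+3b\}$.

### 4.2 Two distant trajectories

**Lemma 11.** *The following hold uniformly in $\xi,\xi'\in\mathcal E$ as $|\Delta|\to\infty$.*

1. *$P_e(G\cap G')\ge1/5$ for $|\Delta|$ large enough.*
2. *Suppose the states have the same type, and let $T$ be of order $|\Delta|^{3/2}$. Under $\hat P_e$, for a suitable coupling, w.o.p. there is a common cut time in $[T,T+T^{0.1}]$, and*
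$$\sup_{1\le t\le2T}|\gamma'(t)-\gamma(t)-\Delta-\sqrt2\,W(t)|\le CT^{0.3}.$$

**Proof.** Let $S_1,S_2$ be independent, with laws $P_\xi$ and $P_{\xi'}$, the latter shifted by $(0,\Delta)$. Let $U=\{|u-vt|<|\Delta|/2\}$; for the first assertion, take $v=0$. Build $S$ with law $P_e$ from $S_1$ in $U$, from $S_2$ in $U+(0,\Delta)$, and from an independent Poisson process elsewhere.

Put $L=|\Delta|^{1/3}$. By the definition of $\mathcal E$, w.o.p. the balls of the first path up to time $L$ lie in $U$. They are then the same in $S$ and in $S_1$. W.o.p. every later stop has $R(y)\le t(y)/2$, in both configurations. For $S$, this follows from Lemma 5 applied to an unconditioned Poisson process that agrees with $S$ on $\{t>1\}$.

Hence, up to a negligible event, $G$ holds for $S$ if and only if it holds for $S_1$. The same is true of $G'$ and $S_2$. This gives the first assertion, and shows that the conditioned laws can be coupled with negligible error.

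After conditioning, Proposition 10 shows that w.o.p. the balls of the two independent paths stay in their tubes until time $5T$. Their trajectories and cut times up to $2T$ are then the same as in $S$. The second assertion follows from Lemma 6 and Proposition 10. ∎

Fix $D>2M$, where $M$ works in Lemma 9 for all types, so large that Lemma 11(1) holds for $|\Delta|\ge D$. A *separation time* of two paths of the same type is a settled cut time of both at which $|\Delta|\ge D$.

By Lemma 7, the joint states at separation times, together with the times, form a Markov chain. It is killed after the last separation time, if there is one.

**Lemma 12.** *From any separation state $e=(\xi,\xi',\Delta)$, with $N$ as in Lemma 9,*
$$\hat P_e(N\text{ is a separation time},\ e_N\in\cdot\,)\ \ge\ c\ \nu\otimes\nu\otimes\mathrm{Leb}|_{B(\Delta,1)\cap\{|\cdot|\ge D\}}.\tag{4}$$

**Proof.** In the event defining $Q_N^M(\xi,\cdot)$, intersected with $G$, drop the conditions on the balls from $Z(N)$ onwards. The resulting event $A$ depends only on $S\cap B(0,M)$, and
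$$P_\xi\big(A,\ (\xi_N,u_N)\in\cdot\,\big)\ge\tfrac12\,Q_N^M(\xi,\cdot).$$
Since $D>2M$, these pieces of the two paths are independent under $P_e$. Given both pieces, the dropped conditions hold with probability at least $1/5$ if the new distance is at least $D$, by Lemma 11(1). Lemma 9 now gives (4). ∎

### 4.3 Two trajectories of the same type can merge

**Proposition 13.** *For every $D'$ there are $c>0$ and $N'$ such that, from every separation state with $|\Delta|\le D'$, the paths coalesce within time $N'$ with probability at least $c$.*

**Proof.** Fix a type $i$ and let $h(e)=\hat P_e(\text{the paths coalesce})$. It suffices to prove that
$$\nu\otimes\nu\otimes\mathrm{Leb}\,\{e:\ |\Delta|\ge D,\ h(e)>0\}>0.\tag{5}$$
Indeed, there is then a set of positive measure, with $\Delta$ bounded, from which coalescence within a fixed time has probability bounded below. Iterating (4) reaches this set with uniformly positive probability. When $m=1$, the region $\{|\Delta|\ge D\}$ has two components, and exchanging the travellers gives (5) in both.

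Suppose that (5) fails. By (4), from every separation state the chain reaches $\{h=0\}$ within time $M$ with probability at least $c$. So, for two paths of type $i$,
$$\mathbb P(\text{the first }k\text{ separation times exist, and }h>0\text{ at all of them})\le Ce^{-ck}.\tag{6}$$
Let $\ell$ be a large multiple of $g$ and put $T=3\ell^3$. In this proof, "w.o.p." refers to $\ell\to\infty$ and concerns points at polynomial distance from the origin.

**Step 1: a local graph.** For $z\in S$ with $t(z)\in[0,\ell]$, let $\Lambda(z)=(0,u(z))+[-\ell^3,\ell^3]^d$. By (R1) and (R2), there is a rule that decides from $S\cap\Lambda(z)$ whether $z$ has type $i$, commutes with translations of $\mathbb R^m$, and is right w.o.p. Call $z$ a *vertex* if the rule accepts it.

For two such points, let $\Lambda(z,z')$ be the cube of the same size centred at $(0,(u(z)+u(z'))/2)$. Let $F(z,z')$ be the event that their paths coalesce and all their balls lie in $\Lambda(z,z')\cup\{t>0\}$. Two distinct vertices are *adjacent* if
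$$|u(z)-u(z')|\le\ell^2\quad\text{and}\quad\mathbb P\big(F(z,z')\mid S\cap\Lambda(z,z')\big)>0.$$
The conditional probability is defined by filling the complement of the cube with an independent Poisson process. This defines the graph at level $0$. Translating the definitions by time $T$ gives the graph at level $T$.

**Step 2: non-adjacency is preserved.** W.o.p. the map $z\mapsto Z_z(T)$ sends vertices to vertices, using only balls within distance $\ell^4$ of $z$. We claim that w.o.p. distinct non-adjacent vertices $z,z'$ have distinct non-adjacent images $y,y'$. There are two cases.

* If $|u(z)-u(z')|\le\ell^2$, then w.o.p. all balls of both paths lie in $\Lambda(z,z')\cup\{t>0\}$. Coalescence would mean that $F(z,z')$ occurs although its conditional probability is zero.
* If $|u(z)-u(z')|>\ell^2$, then by (R1) and (R2) the paths have at least $\ell/2$ separation times in $(\ell,2\ell]$. By (6), w.o.p. $h=0$ at one of them. Coalescence would then follow a separation time with $h=0$.

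Both outcomes are null events, by Mecke's formula and Lemma 7 respectively. So $y\ne y'$.

Suppose that $y$ and $y'$ are adjacent. W.o.p. the balls before $y$ and $y'$ lie in $V=\{t<T\}\cup\Lambda(y,y')$. Let $A$ be the event that the following hold:

* these balls lie in $V$;
* $z,z'$ are distinct non-adjacent vertices;
* the property found above holds as far as these balls are concerned (containment in the first case, a separation time with $h=0$ in the second);
* $F(y,y')$ has positive probability given $S\cap\Lambda(y,y')$.

For given $z,z',y,y'$, the event $A$ depends only on $S\cap V$. On $A$, the event $F(y,y')$ has positive probability given $S\cap V$, because it depends only on $S\cap(\Lambda(y,y')\cup\{t>T\})$.

On $F(y,y')$ the paths coalesce, and all balls from $y,y'$ onwards lie in $\{t\ge2\ell^3\}$. So $A\cap F(y,y')$ implies one of the two null events above. Summing over $z,z',y,y'$ by Mecke's formula, $A$ almost surely does not occur. This proves the claim.

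**Step 3: cylinders.** For real $L\in[\ell^7,\ell^{12}]$, take a Poisson process on $\mathbb R\times(\mathbb R/L\mathbb Z)^m$. Lift it periodically to $\mathbb R^d$, apply the local rules of Step 1, and project the two graphs back. Let $\alpha_0(L)$ and $\alpha_T(L)$ be their independence numbers, that is, the largest sizes of sets of pairwise non-adjacent vertices.

For $z$ in a unit cube and $z'$ within distance $\ell^5$ of it, the conclusion of Step 2 depends only on the configuration within distance $\ell^6$. It therefore holds w.o.p. everywhere on the cylinder. Vertices further apart than $\ell^5$ cannot have equal or adjacent images. So independent sets are mapped injectively to independent sets, and $\alpha_0(L)\le\alpha_T(L)$ w.o.p., uniformly in $L$.

The two graphs depend on disjoint time slabs, so $\alpha_0(L)$ and $\alpha_T(L)$ are independent and identically distributed. By symmetry they are equal w.o.p. Thus, for large $\ell$ and every $L$, there is an integer $k(L)$ with
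$$\mathbb P\big(\alpha_0(L)=k(L)\big)\ge0.9 .$$

**Step 4: varying the circumference.** Fix $\ell$. The law of $\alpha_0(L)$ is continuous in $L$. To see this, note first that the number of points in the slab $\{|t|\le\ell^3\}$ is Poisson, with mean continuous in $L$. Given this number, write the positions as $Lw_j$, with $w_j$ uniform on the unit torus.

Whether point $j$ is a vertex, or is adjacent to another given point, is a fixed measurable function of the times, the marks and the vectors $L(w_{j'}-w_j)$. Here the differences are taken in $[-1/2,1/2]^m$. Dilations act continuously on $L^1_{\rm loc}$, so each of these indicators is continuous in probability in $L$.

It follows that $k(L)$ is constant on $[\ell^7,\ell^{12}]$. Counting points gives $k(\ell^7)\le C\ell^{7m+1}$.

For $L=\ell^{12}$, place $c\ell^{9m}$ translates of $[0,g)\times[0,1]^m$ at mutual distance at least $3\ell^3$. Since type $i$ occurs, each contains a vertex with probability at least $c$, independently of the others. Vertices in different translates are not adjacent, so $k(\ell^{12})\ge c\ell^{9m}$. Since $9m>7m+1$, this is a contradiction for large $\ell$. ∎

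### 4.4 The number of trees

Fix a type, put $\|\Delta\|=|\Sigma^{-1/2}\Delta|$, and let $D'$ be large.

From a separation state with $\|\Delta\|>D'$, a *move* goes to the first separation time at least $T=\|\Delta\|^{3/2}$ later. It *succeeds* if that time exists, is at most $2T$ later, and the difference of the paths stays within $\|\Delta\|^{0.8}$ of $\Delta$ until then. By Lemma 11, the probability of failure is negligible in $\|\Delta\|$.

A *run* is a sequence of moves, stopped at the first failure or when $\|\Delta\|\le D'$.

**Lemma 14.** *If $D'$ is large enough, a run started from $\Delta$ has the following properties.*

1. *If $m\le2$, it is almost surely finite, and with probability at least $1/2$ it ends without failure.*
2. *If $m=1$, its successful moves reach distance $H$, or last longer than $H^2$ in total, with probability at most $C(\|\Delta\|/H)^{1/2}$.*
3. *If $m\ge3$, it is infinite with probability $1-O(\|\Delta\|^{-1/2})$.*

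**Proof.** Let $\Delta^*$ be the difference after a move, with $\Delta^*=\Delta$ on failure. By Lemma 11, w.o.p. $\Delta^*=\Delta+\sqrt2\,W(T)+O(\|\Delta\|^{0.45})$. For $f=\|\cdot\|^\beta$, Taylor's formula gives
$$\mathbb Ef(\Delta^*)-f(\Delta)=\|\Delta\|^{\beta-1/2}\big(\beta(\beta+m-2)+O(\|\Delta\|^{-0.05})\big).\tag{7}$$
For $m=2$ and $f=(\log\|\cdot\|)^{1/2}$, it gives the drift $-(\tfrac14+o(1))\|\Delta\|^{-1/2}(\log\|\Delta\|)^{-3/2}$. Let $\Delta_j$ denote the starting points of the moves.

(1) Take $f=\|\cdot\|^{1/2}$ if $m=1$, and $f=(\log\|\cdot\|)^{1/2}$ if $m=2$. Along the run, $f$ is a non-negative supermartingale. So the $\Delta_j$ stay bounded and the sum of the drifts converges. This forces the run to be finite.

By (7), $\|\cdot\|^{-1}$ is a submartingale bounded by $2/D'$, with drift at least $\|\Delta_j\|^{-3/2}/2$. Hence $\mathbb E\sum_j\|\Delta_j\|^{-3/2}\le4/D'$. A move fails with probability at most $\|\Delta_j\|^{-3/2}$, so the run fails with probability at most $4/D'\le1/2$.

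(2) For $f=\|\cdot\|^{1/2}$ the drift is at most $-c$. The maximal inequality bounds the probability of reaching $H$. The expected number of moves is at most $C\|\Delta\|^{1/2}$, and each move made before reaching $H$ lasts at most $CH^{3/2}$. Markov's inequality gives the bound on the duration.

(3) For $f=\|\cdot\|^{-1/2}$ the drift is at most $-\|\Delta_j\|^{-1}/8$. So the run reaches $\{\|\cdot\|\le D'\}$ with probability at most $(D'/\|\Delta\|)^{1/2}$. It fails with probability at most $\mathbb E\sum_j\|\Delta_j\|^{-1}\le8\|\Delta\|^{-1/2}$. ∎

Let $m\le2$, and take $N'$ from Proposition 13 for the region $\|\Delta\|\le D'$. An *attempt* is a run, followed, if the run did not fail, by a wait for the first separation time more than $N'$ later. Each attempt starts where the previous one ended.

By Lemma 14(1) and Proposition 13, every attempt leads to coalescence with conditional probability at least $c$. Hence:
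$$\text{the number of attempts has an exponential tail, and there are finitely many separation times.}\tag{8}$$

Paths might still travel side by side without merging. The next lemma limits how many can do so.

**Lemma 15.** *There is a constant $M_*$ with the following property. Consider paths of one type that are distinct throughout a finite set $J$ of integer times. Suppose that, for each path, at least $9/10$ of $J$ consists of settled cut times. Then each path has at least $|J|/2$ separation times with all but $M_*$ of the others.*

**Proof.** States in $\mathcal E$ have a bounded number of points. Cover a ball of radius $D$ in $\mathbb R^m$ by cubes of side $r$. At a given time, the points $Z(n)$ of paths with a cut whose positions lie in one cube all belong to the box of any one of them. So at a cut time of a given path, at most $C$ other paths have a cut within distance $D$.

A path with fewer than $|J|/2$ separation times with the given one is among these at least $0.3|J|$ times. There are therefore at most $C/0.3$ such paths. ∎

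By (R2) and the Borel–Cantelli lemma, it follows in every dimension that
$$\text{among any }M_*+2\text{ pairwise non-coalescing paths of one type, two have infinitely many separation times.}\tag{9}$$

**Proof of Theorem 2.** The number of trees is constant by ergodicity. If $d\le3$, then (8) and (9) show that each type contains at most $M_*+1$ trees.

Let $d\ge4$. Choose $k$ locations in $\{t=0\}$ at mutual distances of order $L$, and take the nearest point of $S\cap\{t<0\}$ to each. Paths of different types never coalesce. Two paths of the same type w.o.p. have a first separation time at distance of order $L$. By Lemma 14(3), they coalesce with probability $O(L^{-1/2})$. Letting $L\to\infty$ shows that there are at least $k$ trees.

It remains to exclude bi-infinite paths. Along such a path, Lemma 5 with $N=\lceil|x_j|\rceil$ shows that $t(x_j)+R(x_j)\to-\infty$ as $j\to-\infty$.

Let $V_n$ be the set of first stops after time $n$ of bi-infinite paths. It is stationary under translations of $\mathbb R^m$. Its intensity does not depend on $n$, and is finite since $\mathbb ER<\infty$. The navigation maps $V_n$ onto $V_{n+1}$. By mass transport this map is almost surely injective, so distinct points of $V_n$ never coalesce.

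If bi-infinite paths exist, then $V_0$ is infinite. By (9), two of them have arbitrarily late separation times. Late ones remain separation times when all balls of the two backward paths are taken into account.

The existence of backward infinite paths ending at $z,z'$, each of whose balls lies in $\{t<n\}$ or in the corresponding box, depends only on $S\cap(\{t<n\}\cup K_n\cup K'_n)$. So the proof of Lemma 7 applies, and the future of the pair has law $\hat P_e$. By Proposition 13, two distinct points of $V_n$ coalesce with positive probability. This is a contradiction. ∎

### 4.5 From two trajectories to the Brownian web

In this section $d=2$.

**Proposition 16.** *Let $\varepsilon>0$ and $1\le a\le H\le n$. Let $x,x'\in B(0,n)$ be known at time $n_0\in[-n,n]$. Let $A$ be the event that their paths have the same type, are within distance $a$ at time $n_0$, and during $[n_0,n]$ either exceed distance $H$ or have more than $H^2$ separation times. Then w.o.p.*
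$$\mathbb P(A\mid\mathcal F_{n_0})\le n^\varepsilon(a/H)^{1/2}.$$

**Proof.** Put $b=n^{\varepsilon/4}$. We may assume $H\ge b^4$, since otherwise the bound exceeds one. Up to a negligible event, (R1) and (R2) hold, there are at most $b$ attempts, and no move started before time $n$ from $\|\Delta\|>b$ fails.

Common settled cut times occur in every interval of length $b$, and those that are not separation times have $|\Delta|<D$. So if the distance is $\rho$ at some time, it stays below $\rho+Cb^2$ until the next separation time or time $n$.

It follows that the distance stays below $Cb^3$ during a failed move or a wait. Each of these contains at most $Cb^{3/2}$ separation times. Every attempt therefore starts from distance at most $a+Cb^3$.

Apply Lemma 14(2) to each attempt, with $H/b$ in place of $H$. Outside an event of conditional probability $Cb\,(b(a+b^3)/H)^{1/2}\le Cb^3(a/H)^{1/2}$, the event $A$ does not occur. Markov's inequality handles the conditional probability of the negligible event. ∎

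Fix a type. We measure positions by $(u-vt)/\sqrt\Sigma$, so that the drift is $0$ and the variance is $1$. Fix $A\ge1$ and put
$$\eta=10^{-4},\qquad\beta=\lfloor n^{0.9}\rfloor,\qquad w=n^{1/2+\eta}.$$
Let $s$ be an even multiple of $\beta$ with $s\sim n^{1-\eta}$. The *window* is $[-w,w]$. Below, $\varepsilon$ is much smaller than $\eta$, $b=n^\varepsilon$, and the previous estimates are applied up to time $n^2$.

**Lemma 17.** *Let $t\in[-2An,2An]$ be an integer. The paths of our type that start in the window during $[t-s,t)$ occupy, in expectation, at most $n^{3\eta}$ distinct points $Z_x(t+s/2)$.*

**Proof.** W.o.p. there are at most $n^2$ such paths, and by (R3) they stay in $[-2w,2w]$. Divide $[t,t+s/2]$ into $10/\eta$ rounds of equal length. Put $a_0=n^{-\eta}\sqrt s$.

At the start $t'$ of a round, choose one representative of each distinct path. Group the representatives by the interval of length $a_0$ that contains their position. There are at most $Cw/a_0\le Cn^{5\eta/2}$ groups. Up to a negligible event, all this is known at time $t'+3b$.

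Call a pair in one group *bad* if at least half of the remaining integer times of the round are separation times. By Proposition 16, with $H$ of order $\sqrt s$, a pair is bad with conditional probability at most $Cn^{\varepsilon-\eta/2}$.

Suppose a group has $N_0$ members, of which $N$ are still distinct at the end of the round. By Lemma 15 it contains at least $N(N-1-M_*)$ bad ordered pairs. So $N$ is at most $M_*+1$ plus the square root of the number of such pairs. Its conditional mean is at most $C+n^{-\eta/5}N_0$.

The expected number $m_j$ of distinct paths after $j$ rounds thus satisfies
$$m_{j+1}\le Cn^{5\eta/2}+n^{-\eta/5}m_j .$$
After $10/\eta$ rounds it is at most $Cn^{5\eta/2}$. ∎

**Proof of Theorem 3.** We couple $S$ with a Brownian web $\mathcal W$ during $[-An,An]$. We use the standard fact that $\mathcal W$ can be built from its independent restrictions to successive time slabs. Put $a=n^{0.46}$ and $H=n^{0.48}$.

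*The paths that we follow.* At each multiple $t$ of $s$ in $[-An,An]$, we *enrol* two families of paths of our type.

* The first contains one representative of each distinct path, at time $t-s/2$, among those started in the window during $[t-2s,t-s)$.
* The second contains, for each $u\in\sqrt s\,\mathbb Z\cap[-w,w]$, a path started before time $t-3b$ and within distance $n^{0.1}$ of $(t,u)$.

Paths of the second family exist w.o.p. Indeed, the type has positive density and can w.o.p. be read within distance $n^{0.01}$, which provides polynomially many independent trials.

Up to a negligible event, both families are known at time $t$. By Lemma 17, with probability tending to one, at most $n^{5\eta}$ paths are enrolled in total. We stop enrolling if this number is reached.

Each enrolled path receives a *partner*, which is a path of $\mathcal W$ started at time $t$. For the second family it starts at $u$. For the first it starts at an $\mathcal F_t$-measurable approximation of the position. W.o.p. the initial error is at most $n^{0.2}$.

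An enrolled path is *active* until it is retired. At each multiple of $\beta$, as long as two active paths have partners within distance $a$, we retire one of them and call the other its *leader*.

*The coupling.* Suppose $\mathcal W$ has been built up to $t\in\beta\mathbb Z$, with the joint past independent of the points of $S$ after time $t$. Suppose also that each active path is within $n^{0.4}$ of the position $w_k$ of its partner. The tubes
$$[t,t+\beta)\times(w_k-a/3,\,w_k+a/3)$$
are disjoint. Follow each active path as long as its balls lie in the union of its tube and the half-plane before time $t$, and then freeze it.

Given the joint past, these truncated paths are independent. By (R1) and (R3), w.o.p. they are within $n^{0.1}$ of the true paths on $[t,t+\beta]$. Apply Lemma 7 and Proposition 10 at the first settled cut time after $t$. They show that the increments of each truncated path can be coupled with a Brownian motion, with error at most $n^{0.28}$ w.o.p. We make these couplings independently.

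The Brownian motions started from the $w_k$ w.o.p. do not meet within time $\beta$. Their law is therefore at negligible total variation distance from that of coalescing Brownian motions. So, up to a negligible event, we may use them to continue the partners. We sample the rest of $\mathcal W$ in the slab from its conditional law.

There are $O(n^{0.1})$ slabs. So w.o.p. every active path stays within $O(n^{0.38})$ of its partner, and the construction continues until time $An$.

*Retired paths.* By Proposition 16, a retired path later moves more than $H$ away from its leader with probability at most $Cn^{\varepsilon-0.01}$. Their partners, being coalescing Brownian motions, do so with probability at most $a/H$. Since $5\eta+\varepsilon<0.01$, with probability tending to one neither happens to any path.

Following the chain of leaders, every enrolled path stays within
$$2n^{5\eta}H+n^{0.4}=o(\sqrt n)$$
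of its partner, from its enrolment until time $An$.

*All paths.* Rescale time by $n$ and position by $\sqrt n$. This preserves the law of $\mathcal W$. Times outside $[-A,A]$ contribute $O(1/A)$ to the distance between paths, so we need only consider the portions of paths in this interval.

A discrete path started in the window joins an enrolled path within unscaled time $2s=o(n)$. By (R3), it moves at most $Cb\sqrt s=o(\sqrt n)$ before that. So it is close to a path of $\mathcal W$.

A discrete path started outside the window stays outside $[-w/2,w/2]$, by (R3) and, for very distant starting points, by Lemma 5. Since $w/\sqrt n\to\infty$, it is close to a partner started at the edge of the window.

Conversely, the partners of the second family start from a deterministic grid. Its rescaled mesh tends to zero and its width tends to infinity. These partners therefore approximate all of $\mathcal W$ in probability, up to $O(1/A)$, and each is close to a discrete path.

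The Hausdorff distance is thus at most $C/A$ with probability tending to one. Since $A$ is arbitrary, the theorem follows. ∎

### 4.6 Consequences

**Proof of Theorem 4(1).** We first show that two paths of a cone navigation can be merged by adding points after any given time $n$.

Take stops $y,y'$ of the two paths later than $n$. Choose $w\in S$ in the interiors of both $y+\mathcal C$ and $y'+\mathcal C$. If $w$ is far away in a narrow subcone, Lemma 5 ensures that all balls of its path lie in $\{t>n\}$. Almost surely, the open segments $(y,w)$ and $(y',w)$ contain no point of $S$. Add finitely many closely spaced points along them.

Now $y$, $y'$ and every added point jump, by a short step, to an added point or to $w$. Any old point either keeps its successor and its ball, or jumps to an added point and has a smaller ball. So both paths pass through $w$.

This remains true if the added points are slightly perturbed. By Mecke's formula, every almost sure property of $S$ holds for almost all of these modified configurations.

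*One type.* Choose a settled cut time for each path, and add the points well after both. These times remain cut times, with the same states. The modified paths coalesce, so the two states belong to the same type. The case $d\ge4$ now follows from Theorem 2.

*One tree when $d\le3$.* For $z\in S$ in the slab $\{n\le t<n+1\}$, let $q(z)$ be the minimum, over points $z'$ of this slab with $|u(z')-u(z)|\le D$, of the probability that $z$ and $z'$ coalesce given the slab. By the construction above, $q(z)>0$ almost surely.

Let $x,x'$ be known at some time. Apply Lemma 7 at time $n-1$, truncate the displacement, and use Mecke's formula as in (2). This gives, uniformly in large $n$,
$$\mathbb P\big(n-1\text{ and }n\text{ are cut times of }x,\ q(Z_x(n))\le\varepsilon\big)\le\omega(\varepsilon),\tag{10}$$
where $\omega(\varepsilon)\to0$ as $\varepsilon\to0$.

By (8), all sufficiently late common cut times $n$ have $|\Delta|<D$. A cone navigation never uses points earlier than the traveller, so at such times
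$$\mathbb P(x,x'\text{ coalesce}\mid\mathcal F_{n+1})\ge q(Z_x(n)).$$
If the paths do not coalesce, the left side tends to zero, by Lévy's zero–one law. By (R2), the event in (10) then occurs for a set of times of lower density at least $0.7$. Fatou's lemma gives $0.7\,\mathbb P(\text{no coalescence})\le\omega(\varepsilon)$. Let $\varepsilon\to0$. ∎

**Proof of Theorem 4(2).** The edges meet the line $\{t=n\}$ in a stationary, locally finite set. Since edges do not cross, a path lying between two coalescing paths coalesces with them. So each tree occupies a block of consecutive points of this set.

By Theorem 2, there are finitely many boundaries between blocks. A stationary finite set is empty, so only one tree meets the line. Any two trees meet it for large $n$, and hence there is only one tree. ∎

## 5 Appendix

**Proof of Lemma 6.** We use the original unit of length. Put $L_0=4r$ and $L_{k+1}=\lfloor L_k^{1/2}\rfloor L_k$. The *$k$-intervals* are the intervals $-2r+[jL_k,(j+1)L_k)$, $j\in\mathbb Z$. The $0$-intervals are thus centred on $4r\mathbb Z$.

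Let $I$ be a $k$-interval and let $z\in S$ satisfy $0\le t(z)-\min I\le L_k^{1/2}$. We call $(I,z)$ *good* if the following hold, and *bad* otherwise.

* (a) The stops of the path of $z$ with times in $I$ satisfy (1), with $L_k^{1/4}$ in place of $N^\varepsilon$.
* (b) If $k=0$, the state at the centre of $I$ is in $\mathcal E$. If $k\ge1$, then among the $(k-1)$-intervals $J\subset I$ other than the first, no two non-adjacent ones have $(J,Z_z(\min J))$ bad.

Under (a), the point $Z_z(\min J)$ is early enough for (b) to make sense, since $L_k^{1/4}\le L_{k-1}^{1/2}$. By (H2), goodness depends only on the points whose times are within $L_k^{1/4}$ of $I$.

Let $p_k$ be the probability that $(I,z)$ is bad for some $z$ with $u(z)\in[0,1]^m$. By Lemma 5, (a) fails with probability at most $\delta'(L_k)$, where $\delta'$ is negligible and independent of $r$. By Mecke's formula,
$$p_0\le\delta'(L_0)+CL_0^{2m}\mu(\mathcal E^c),$$
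which is negligible in $r$.

Under (a) at level $k+1$, the path stays within distance $L_{k+1}^2$ of $z$. The events attached to non-adjacent intervals are independent. A union bound over intervals and unit cubes gives
$$p_{k+1}\le\delta'(L_{k+1})+\big(CL_{k+1}^{2m+1}p_k\big)^2.$$
Since $L_{k+1}\le L_k^{3/2}$, a bound $p_k\le L_k^{-A}$ with $A\ge12(m+1)$ implies $p_{k+1}\le\delta'(L_{k+1})+CL_{k+1}^{-A-2}$. For large $r$, the bound with $A=12(m+1)$ therefore holds for all $k$. Moreover, a bound with exponent $A$ for all large $k$ yields one with exponent $A+1$. So $p_k$ is negligible in $L_k$.

Let $k$ be maximal with $L_k\le n^{\varepsilon/2}$. By Lemma 5 and a union bound, w.o.p. every path issued from $B(0,n)$ enters each $k$-interval in $(t(x),n]$ early enough, and the corresponding pair is good.

In such an interval $I$, consider nested intervals $J_0\subset J_1\subset\dots\subset J_k=I$, where $J_j$ is a $j$-interval. Call $J_0$ *safe* if each $J_j$, $j<k$, is good for the path and is neither first nor last in $J_{j+1}$. At most four subintervals are lost in each good interval. The proportion of safe $0$-intervals is thus at least $1-\sum_j4/\lfloor L_j^{1/2}\rfloor$, which exceeds $0.99$ for large $r$.

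It remains to show that the centre $n'$ of a safe interval is a cut time.

* A stop with time in $J_{j+1}\setminus J_j$ is at time distance at least $L_{j-1}$ from $n'$, or at least $L_0/2$ if $j=0$. Its radius is at most $L_{j+1}^{1/4}$, which is smaller.
* A stop with time outside $I$ is at time distance at least $L_{k-1}$ from $n'$. This is at least a fixed positive power of $n$, so by Lemma 5 its ball misses $\{t=n'\}$.
* A stop with time in $J_0$ whose ball meets $\{t=n'\}$ is within $CL_0^{1/2}$ of $Z(n')$, by (a). Its ball is therefore contained in $K_{n'}$.

The state at $n'$ is in $\mathcal E$ by (b). ∎

**Proof of Lemma 8.** We adapt the argument of [MT, §5.2]. By (2), the measures $Q_n^M(\xi,\cdot)$ have jointly measurable densities $q_n^M(\xi;\xi',u)$ with respect to $\mu\otimes\mathrm{Leb}$. The invariant probability $\pi$ of the class satisfies $\pi\ll\mu$. Put
$$A=\{(\xi,\xi',u):\ \xi\text{ in the class},\ \tfrac{d\pi}{d\mu}(\xi)>0,\ q_n^M(\xi;\xi',u)\ge c\},\qquad A'=\{q_{n'}^M\ge c\}.$$
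By considering two steps of the stationary chain, we can choose $n,n',M,c$ so that the tuples with $(\xi,\xi',u)\in A$ and $(\xi',\xi'',u')\in A'$ have positive measure.

Take refining finite partitions that generate the $\sigma$-field of $\mathcal E$, and dyadic cubes in $\mathbb R^m$. Let $\theta=2^{-m-2}$. By martingale convergence, almost every point of $A$ or $A'$ is a density point for the product cells. So there are cells $E_1,E_2,E_3$ and cubes $I,I'$ of equal size such that $A$ fills a proportion at least $1-\theta^2$ of $E_1\times E_2\times I$, and $A'$ fills the same proportion of $E_2\times E_3\times I'$.

Let $\Xi\subset E_1$ be the set of $\xi$ whose section of $A$ fills at least $1-\theta$ of $E_2\times I$. Define $\Xi'\subset E_3$ in the same way from $A'$ and $E_2\times I'$. Then $\pi(\Xi)>0$ and $\mu(\Xi')>0$.

Let $\Gamma_0$ be the cube of the same size as $I$, centred at the sum of the centres of $I$ and $I'$. For $w\in\Gamma_0$, the set $I\cap(w-I')$ fills at least $2^{-m}$ of $I$. So for $\xi\in\Xi$ and $\xi''\in\Xi'$,
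$$\iint q_n^M(\xi;\xi',u)\,q_{n'}^M(\xi';\xi'',w-u)\,\mu(d\xi')\,du\ \ge\ c^2\mu(E_2)\,|I|\,(2^{-m}-2\theta)>0.$$
By Lemma 7, $Q^{2M}_{n+n'}(\xi,\cdot)\ge c\,\mu|_{\Xi'}\otimes\mathrm{Leb}|_{\Gamma_0}$ for all $\xi\in\Xi$.

Almost every state of $\Xi'$ therefore lies in the class, and so leads back to $\Xi$. Starting from $\mu|_{\Xi'}$, with positive measure this return happens at some fixed time, within a fixed ball, and with displacement in a fixed cube much smaller than $\Gamma_0$. Let $\nu$ be the normalised law of the returning state on this event. One more application of Lemma 7 gives (3), with a smaller cube $\Gamma$. ∎
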